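# Initial-State Radiators for Fermion Pair Production with an Angular Cut, beyond the Leading Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the semi-analytical description of $e^+e^-\to f\bar f$ to subleading logarithmic order in the angular dependence of initial-state radiation. For any acceptance cut, the cross section and the forward–backward asymmetry are expressed to all orders, at next-to-leading logarithmic accuracy, through four elementary kernels. We derive all mass logarithms at ${\cal O}(\alpha^2)$, including those from electron pairs. For the asymmetry with full acceptance, the ${\cal O}(\alpha^2L)$ radiator, $L=\ln(s/m_e^2)$, is obtained in closed form. In the soft-photon region we go one order further. There the leading deviation from the Born angular distribution is found completely at ${\cal O}(\alpha^2)$ and is resummed through the third tower of logarithms.

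## 1 Introduction

Fits near the $Z$ resonance need QED corrections in a form that separates them from the hard process. We consider

$$e^-(p_1)+e^+(p_2)\to\gamma^*,Z^*+X\to f(q)+\bar f(\bar q)+X ,\qquad f\neq e, \tag{1.1}$$

where $X$ consists of initial-state photons and $e^+e^-$ pairs. Let $\vartheta$ be the angle between $f$ and the electron beam. The observables are

$$\sigma_{T,FB}(c)=\Big[\int_0^c\pm\int_{-c}^0\Big]d\cos\vartheta\,\frac{d\sigma}{d\cos\vartheta},\qquad A_{FB}=\frac{\sigma_{FB}}{\sigma_T}. \tag{1.2}$$

As in the program ZFITTER [1,2], we write them as convolutions of the full-acceptance Born cross sections $\sigma_A^o$ with radiators:

$$\sigma_A(c)=\int_{z_{\min}}^1dz\,\sigma_A^o(zs)\,R_A(z,c),\qquad A=T,FB. \tag{1.3}$$

Here $s'=zs$ is the squared mass of the $f\bar f$ pair. We abbreviate

$$v=1-z,\quad a=\frac{\alpha}{2\pi},\quad \tilde L=L-1,\quad\beta=4a\tilde L,\quad R(z)=R_T(z,1).$$

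The beams are unpolarized, and powers of $m_e^2/s'$ and $m_f^2/s'$ are dropped. The gauge boson is produced from an open electron line. We call the terms $\alpha^nL^n$, $\alpha^nL^{n-1}$ and $\alpha^nL^{n-2}$ LL, NLL and NNLL, respectively.

### 1.1 Earlier Work

Both $R_A(z,c)$ are known at ${\cal O}(\alpha)$ [3]. The inclusive radiator $R$ is known at ${\cal O}(\alpha^2)$ [4,5], and its logarithmic terms are known well beyond that order [6].

Much less is available for the angular dependence. With an acceptance cut, [1] assigns the Born angular shape to the higher-order terms. Cuts are included at LL accuracy in the structure-function integrals of [7].

For $R_{FB}(z,1)$, the $\alpha^2L^2$ term was found in [8]. The most advanced analytic result we know is that of Blümlein, De Freitas and Schönwald [9], who continued the LL series to $\alpha^6L^6$. They note that the subleading terms require coefficient functions different from those of $\sigma_T$, and they do not calculate them.

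Subleading effects can be obtained numerically from event generators and fixed-order codes [10], or from NLL electron densities combined with numerical cross sections [11]. The initial conditions of these densities are now known at two loops [12]. These methods do not supply the analytic functions $R_A(z,c)$.

### 1.2 New Results

We obtain:

- an all-order NLL formula for any $c$, (2.6), with the explicit kernels (3.5)–(3.8);
- all $\alpha^2L^2$ and $\alpha^2L$ terms for any $c$, (4.1)–(4.5);
- the $\alpha^2L$ term of $R_{FB}(z,1)$ in closed form, (4.8) and (4.9);
- the leading soft-photon correction to the Born angular shape at NNLL, (5.8) and (5.9), including its non-logarithmic $\alpha^2$ term.

Section 2 sets up the convolution formula, and section 3 gives its kernels. Section 4 treats the second order and section 5 the soft-photon region. Comparisons with the literature follow in section 6. The appendices contain the integrations.

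## 2 The Convolution Formula with an Angular Cut

### 2.1 Angular Variables

We put $c=\tanh\eta$, $\xi=(1+c)/2$ and $\bar\xi=1-\xi$. Each chirality configuration of the electron and fermion lines has either the distribution $\rho(z,\xi)$, with Born value $3\xi^2\delta(1-z)$, or its mirror image. Define

$$\Phi_T(z,\eta)=\int_{\bar\xi}^{\xi}d\xi'\rho(z,\xi'),\qquad \Phi_{FB}(z,\eta)=\frac43\Big[\int_\xi^1-\int_0^{\bar\xi}\Big]d\xi'\rho(z,\xi'). \tag{2.1}$$

Then

$$R_T(z,c)=\Phi_T(z,\eta),\qquad R_{FB}(z,c)=\Phi_{FB}(z,0)-\Phi_{FB}(z,\eta). \tag{2.2}$$

The Born values are $\Phi_A=\delta(1-z)B_A(\eta)$, with

$$B_T=\tfrac14(3c+c^3),\qquad B_{FB}=1-c^2 .$$

These variables are convenient because a boost along the beam only shifts $\eta$. Collinear emission from the electron or the positron gives $B_A(\eta_+)$ or $B_A(\eta_-)$, respectively. Here

$$\eta_\pm=\eta\pm y,\qquad y=-\tfrac12\ln z,\qquad \bar B_A=\tfrac12\left[B_A(\eta_+)+B_A(\eta_-)\right].$$

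### 2.2 All Orders at NLL

We use mass factorization [4,13] as an input. It states that, up to powers of $m_e^2/s'$,

$$\Phi_A=\sum_{i,j}\int\frac{dx_1dx_2}{x_1x_2}D_i(x_1)D_j(x_2)\,\hat\Phi_A^{ij}(\hat z,\hat\eta),\qquad \hat z=\frac z{x_1x_2},\quad \hat\eta=\eta-\frac12\ln\frac{x_1}{x_2}, \tag{2.3}$$

where the $\hat\Phi_A^{ij}$ do not depend on $m_e$. The densities $D_e$, $D_{\bar e}$ and $D_\gamma$ describe a lepton with the charge of the beam, a lepton with the opposite charge, and a photon. We take the factorization scale to be $s'$ and denote the running coupling at that scale by $a'$.

Let $C$ and $C_\gamma$ be the first-order coefficient functions of the inclusive cross section. The kernels $K_A$ and $K_A^\gamma$ are defined by

$$\hat\Phi_A^{ee}=\delta(1-z)B_A+a'\left[C\bar B_A+K_A\right],\qquad \hat\Phi_A^{\gamma e}=a'\left[C_\gamma B_A(\eta_+)+K_A^\gamma\right]. \tag{2.4}$$

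In the second formula the photon belongs to the electron beam. Its contribution is combined with that of its mirror image, as specified in section 3.

The terms with $C$ and $C_\gamma$ have the kinematics of collinear emission from one beam. They can therefore be moved into the densities, in analogy with the DIS scheme of QCD [14]:

$${\cal D}_i=D_i+a'\left[\tfrac12C\otimes D_i+C_\gamma\otimes D_\gamma\right],\qquad i=e,\bar e. \tag{2.5}$$

Interchanging the electron and the positron reflects the angular distribution. This gives a sign $\epsilon_T=1$ or $\epsilon_{FB}=-1$. Inserting (2.4) and (2.5) into (2.3), we find at NLL

$$\begin{aligned}\Phi_A(z,\eta)={}&\int\frac{dx_1dx_2}{x_1x_2}\left[{\cal D}_e(x_1){\cal D}_e(x_2)+\epsilon_A{\cal D}_{\bar e}(x_1){\cal D}_{\bar e}(x_2)\right]\\&\qquad\times\left[\delta(1-\hat z)B_A(\hat\eta)+a'K_A(\hat z,\hat\eta)\right]+\Gamma_A(z,\eta)-\epsilon_A\Gamma_A(z,-\eta),\\ \Gamma_A(z,\eta)={}&a'\int\frac{dx_1dx_2}{x_1x_2}D_\gamma(x_1)\left[{\cal D}_e+\epsilon_A{\cal D}_{\bar e}\right](x_2)\,K_A^\gamma(\hat z,\hat\eta).\end{aligned}\tag{2.6}$$

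Every omitted term contains two powers of $a'$ from the hard process and is thus NNLL. For $A=T$ and $c=1$ the kernels drop out, leaving

$$R={\cal D}_e\otimes{\cal D}_e+{\cal D}_{\bar e}\otimes{\cal D}_{\bar e}.$$

All the new information is therefore contained in the four kernels.

## 3 The First-Order Kernels

Virtual corrections and strictly collinear terms affect only $C$ and $C_\gamma$. The kernels can thus be calculated from massless tree amplitudes with any collinear regulator.

Let $k$ be the momentum of the radiated particle, and put

$$v_i=\frac{2p_i\cdot k}s,\qquad w=\frac{z\sqrt s}{2q^0},\qquad T=\frac{2p_1\cdot q}s=\frac{z\bar\xi}w,\qquad U=\frac{2p_2\cdot q}s=\frac{z\xi}w .$$

Then $v_1+v_2=v$. The variable $w\in[z,1]$ is linear in the cosine of the angle between $\vec k$ and $\vec q$, and the decay phase space contributes a factor $z/w^2$. The coefficient of $a$ in the angular distribution is

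$$\rho=3z\int_z^1\frac{dw}{w^2}\,\overline{N}, \tag{3.1}$$

where the bar is the azimuthal average of $\vec k$ around $\vec q$. The squared helicity amplitudes [15] and their crossed forms give

$$N^{ee}=\frac{U^2+(1-v_1-T)^2}{v_1v_2},\qquad N^{\gamma e}=\frac{U^2+(1-z/w)^2}{v_1},\qquad N^{e\gamma}=\frac{(z/w-z)^2+(z+v_2-T)^2}{v_2}.$$

After partial fractions, only the following averages occur:

$$\overline{1/v_{1,2}}=\frac1{|w-w_\pm|},\qquad \overline{v_2}=\xi(w-z)+\bar\xi(1-w),\qquad w_+=\xi+z\bar\xi,\quad w_-=\bar\xi+z\xi.$$

Denote the regulated integral $\int dw\,\overline{1/v_i}$ by ${\cal L}$. Subtracting the integrand at $w=w_\pm$ gives

$$I_n^\pm\equiv\int_z^1\frac{dw}{w^n}\,\overline{1/v_{1,2}}=\frac1{w_\pm^n}\Big[{\cal L}+\ell_\pm+\sum_{j=1}^{n-1}\frac{w_\pm^j(1+z^{-j})-2}{j}\Big], \tag{3.2}$$

where

$$\ell_\pm=\ln\frac{w_\pm^2}z=2\ln\frac{\cosh\eta_\pm}{\cosh\eta}.$$

The distributions are then

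$$\begin{aligned}\rho^{ee}(\xi)={}&-3v+\frac{3z}v\left[I_2^+-2z\bar\xi I_3^++z^2(\xi^2+\bar\xi^2)I_4^+\right]\\&+\frac{3z^3}v\left[I_2^--2\bar\xi I_3^-+(\xi^2+\bar\xi^2)I_4^-\right],\end{aligned}\tag{3.3}$$

$$\begin{aligned}\rho^{\gamma e}(\xi)&=3z\left[I_2^+-2zI_3^++z^2(1+\xi^2)I_4^+\right],\\ \rho^{e\gamma}(\bar\xi)&=3z^3\left[2I_2^+-2(1+\xi)I_3^++(1+\xi^2)I_4^+\right]+3z(v+c\ln z).\end{aligned}\tag{3.4}$$

We denote the three splitting functions by

$$p(x)=\frac{1+x^2}{1-x},\qquad g(x)=x^2+(1-x)^2,\qquad h(x)=\frac{1+(1-x)^2}x .$$

Without an argument they are taken at $z$. The integrals of the distributions over $\xi$ are $2p{\cal L}-2v$ for (3.3), and $g{\cal L}+\frac12v(1+3z)$ for each line of (3.4). These take the place of $C$ and $C_\gamma$ in (2.4).

For the photon channel, (2.1) and (2.6) require the combinations

$$\hat\Phi_T^{\gamma e}=\int^\xi d\xi'\left[\rho^{\gamma e}(\xi')+\rho^{e\gamma}(\bar\xi')\right],\qquad \hat\Phi_{FB}^{\gamma e}=\frac43\int_\xi^1d\xi'\left[\rho^{\gamma e}(\xi')-\rho^{e\gamma}(\bar\xi')\right].$$

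The integration constant of the first cancels in (2.6).

We now integrate over $\xi$ (appendix A) and subtract the inclusive terms. The regulator ${\cal L}$ cancels. With

$$S=\frac1{\cosh\eta},\quad S_\pm=\frac1{\cosh\eta_\pm},\quad\Sigma=S_+S_-,\quad r=1+z^2,\quad\xi_+=\frac\xi{w_+},$$

the kernels are

$$K_{FB}=p\sum_\pm S_\pm^2\ell_\pm-\frac{(1+z)^2}v(S_+-S_-)^2, \tag{3.5}$$

$$K_T=p\sum_\pm B_T(\eta_\pm)\ell_\pm+cv\Sigma\left[2-\frac{r(3r+5z)}{8z^2}\Sigma+\frac{(1+z)^2(r+z)v^2}{16z^3}\Sigma^2\right], \tag{3.6}$$

$$K_{FB}^\gamma=S_+^2\left[g\ell_+-\tfrac12(5-6z+5z^2)\right]+2z^{3/2}SS_+-zS^2\ln z, \tag{3.7}$$

$$\begin{aligned}K_T^\gamma={}&B_T(\eta_+)\left[g(\ell_+-3)-\tfrac12v(1+3z)\right]+6g\xi_++(1+z-7z^2)\xi^2+z(1+4z)\xi\\&+2z^2\bar\xi\xi_+\left[(2-3z)\bar\xi-2\xi-2\xi_+\right]-3z\xi\bar\xi\ln z .\end{aligned}\tag{3.8}$$

All four are ordinary functions, regular at $z=1$.

## 4 The Second-Order Radiators

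### 4.1 With an Acceptance Cut

At first order, $R=2a\tilde Lp$ for $z<1$. Since the scale $s'$ is held fixed in (2.5), the relation $R={\cal D}_e\otimes{\cal D}_e$ implies

$${\cal D}_e(x)=a\,p(x)\left(\tilde L+\ln z-\ln x\right)+{\cal O}(a^2),\qquad x<1 .$$

In the terms that already contain a kernel, LL accuracy suffices:

$${\cal D}_e=\delta(1-x)+aL[p]_+,\qquad D_\gamma=aLh,\qquad a'=a\left(1+\tfrac23aL\right).$$

The density ${\cal D}_{\bar e}$ does not contribute at second order.

We subtract $R\bar B_A$ from (2.6). This removes every term in which only one density radiates and no kernel appears. In particular, the two-loop splitting functions drop out. For $x_1x_2=z$,

$$(\tilde L+\ln z-\ln x_1)(\tilde L+\ln z-\ln x_2)=\tilde L(\tilde L+\ln z)+{\cal O}(L^0).$$

Hence, through second order,

$$\Phi_A=R\,\bar B_A+aK_A+a^2\Big[\tilde L(\tilde L+\ln z)X_A+\tilde L\big(Y_A+Y_A^\gamma+\tfrac23K_A\big)+Z_A\Big], \tag{4.1}$$

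where $R$ is the known inclusive radiator [5] and $Z_A$ is independent of $L$. The coefficients are

$$X_A=\int_z^1\frac{dx}x\,p(x)\,p(z/x)\left[B_A\big(\eta-\tfrac12\ln\tfrac{x^2}z\big)-\bar B_A\right], \tag{4.2}$$

$$Y_A=\int_0^1dx\,p(x)\Big[\frac{\theta(x-z)}x\sum_\pm K_A\big(\tfrac zx,\eta\pm\tfrac12\ln x\big)-2K_A(z,\eta)\Big], \tag{4.3}$$

$$Y_A^\gamma=\int_z^1\frac{dx}x\,h(x)\left[K_A^\gamma\big(\tfrac zx,\eta-\tfrac12\ln x\big)-\epsilon_AK_A^\gamma\big(\tfrac zx,-\eta-\tfrac12\ln x\big)\right]. \tag{4.4}$$

The functions $X_A$ and $Y_A$ are photonic. The terms $Y_A^\gamma$ and $\frac23K_A$ come from electron pairs.

The integral (4.2) is elementary (appendix B). With $b=v/(1+z)$ and $\partial_\eta=(1-c^2)\,d/dc$,

$$\begin{gathered}X_{FB}=\partial_\eta\Xi,\qquad X_T=\big(1+\tfrac18\partial_\eta^2\big)\Xi,\\ \Xi=\frac{2(1+z)c}{1-b^2c^2}\left\{(1-b^2)(y+b)+(b^2-c^2)\Big[\frac{\operatorname{artanh}bc}c+\frac{\arctan b\kappa}\kappa\Big]\right\},\end{gathered}\tag{4.5}$$

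where $\kappa=\sqrt{(1-c^2)/(1-b^2)}$.

The integrands of (4.3) and (4.4) are rational in $x$, apart from logarithms of $x$, $x+e^{\pm2\eta}$ and $x^2+ze^{\pm2\eta}$. They therefore lead to nothing beyond dilogarithms. For general $c$ we keep the integral form. It depends neither on $s$ nor on the electroweak parameters, so it can be tabulated before a fit.

### 4.2 No Acceptance Cut

For $c=1$, (2.2) gives $R_{FB}=\Phi_{FB}(z,0)$. Define

$$\begin{gathered}\lambda=\ln\frac{(1+z)^2}{4z},\qquad\varphi=\arcsin b,\qquad G=-\ln z\,\ln[2(1+z)]-2\,{\rm Li}_2(-z)-\frac{\pi^2}6,\\ \Lambda=-\int_0^\varphi d\varphi'\ln\cos\varphi'=\varphi\ln2-\tfrac12{\rm Cl}_2(\pi-2\varphi).\end{gathered}$$

The integrations in appendix B yield

$$R_{FB}(z,1)=\frac{4z}{(1+z)^2}\Big\{R+2ap\lambda+a^2\Big[\tilde L(\tilde L+\ln z)X+\tilde L\big(Y+Y^\gamma+\tfrac43p\lambda\big)+Z\Big]\Big\}, \tag{4.6}$$

with $Z$ independent of $L$ and

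$$X=\frac{v(1+z)^2}{2z}-(1+z)\ln z+\frac{v^2}{\sqrt z}\varphi, \tag{4.7}$$

$$\begin{aligned}Y={}&2p\left[\lambda(4\ln v-2\ln z+3-\lambda)-4\varphi^2\right]+(1+z)(\lambda\ln z-2G)+\frac{v^2}{\sqrt z}(6\Lambda-\varphi\lambda)\\&-4v\lambda+\frac{(1+z)(v^2-4z)}{2z}\ln z-\frac{2(1+z)^2}{\sqrt z}\varphi+\frac{v^3}z,\end{aligned}\tag{4.8}$$

$$\begin{aligned}Y^\gamma={}&(1+z)\left[2(1+3z)G+(5+3z)\lambda\ln z-3(1+z)\ln^2z\right]+\big(1+4z+\tfrac53z^2\big)\lambda\\&+\big(4z+\tfrac{14}3z^2\big)\ln z+\frac{2v(16+13z+10z^2)}{9z}.\end{aligned}\tag{4.9}$$

## 5 The Soft-Photon Region

Near the resonance, small $v$ dominates (1.3). In this section we keep photonic corrections only and determine the leading term of $\Phi_A-RB_A$ as $v\to0$. Error estimates hold order by order in $\alpha$, up to powers of $\ln v$.

### 5.1 Expansion of the Acceptance

Let $k$ now be the total photon momentum. The centre-of-mass frame is reached from the Collins–Soper frame [16] by two boosts. To leading order in $v$, the first is transverse with rapidity $\zeta=k_T/\sqrt s$, and the second is longitudinal with rapidity $u=-k_z/\sqrt s$.

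In the Collins–Soper frame, let $f_0$ be the probability that the boson has spin projection zero. Let $f_-$ be the probability that its projection is opposite to the Born value. We also define

$$B''=\partial_\eta^2B,\qquad\Omega B=(1-c^2)\frac{d^2B}{dc^2}.$$

The expansion in the boosts has three parts.

**Odd orders.** A CP transformation maps the initial state and the chiral current to themselves. It reverses $\vec k$ and preserves the boson spin. The spin density matrix is thus even in $\vec k$, and all odd orders in the boosts cancel.

**Second order.** Here the Born spin state may be used. The squares of the three boost generators on the sphere add up to the Laplacian. On $B_A$, the longitudinal generator acts as $\partial_\eta$ and the Laplacian acts as $\Omega$. The azimuthal average gives $\frac12u^2B_A''+\frac14\zeta^2(\Omega B_A-B_A'')$.

**Zeroth order.** Only the diagonal elements of the density matrix survive the azimuthal average. A longitudinal boson has the distribution $6\xi\bar\xi$ instead of $3\xi^2$. By (2.1), this changes $B_A$ by $\frac12f_0\,\Omega B_A$.

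Write $\langle\cdot\rangle$ for the radiator with a weight inserted. Then

$$\Phi_A-RB_A=\tfrac12\langle u^2\rangle B_A''+\tfrac14\langle\zeta^2\rangle(\Omega B_A-B_A'')+\tfrac12\langle f_0\rangle\Omega B_A+{\cal O}\big(\langle f_-\rangle,\,v^3R\big). \tag{5.1}$$

### 5.2 Kinematic Moments

At leading power, soft photons are emitted independently [17], and

$$R\simeq C_s\beta v^{\beta-1},\qquad C_s=1+a\big(3\tilde L+\tfrac23\pi^2-1\big)+{\cal O}(a^2).$$

One photon with $v_1+v_2=v'$ has $\zeta^2=v_1v_2$ and $u^2=v'^2/4-v_1v_2$. Its energy spectrum is $\beta\,dv'/v'$. Outside the collinear region its distribution is $2a\,dv_1dv_2/(v_1v_2)$. Cross terms between different photons vanish by reflection symmetry. Therefore

$$\langle\zeta^2\rangle=2a{\cal N},\qquad\langle u^2\rangle=\Big(\frac\beta4-2a\Big){\cal N},\qquad {\cal N}=\int_0^vdv'\,v'\,C_s\beta(v-v')^{\beta-1}=\frac{C_sv^{1+\beta}}{1+\beta}. \tag{5.2}$$

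### 5.3 The Longitudinal Fraction

**One photon.** We use the one-loop tensor for $e^+e^-\to\gamma\gamma^*$ of [18], eqs. (12), (14) and (20)–(23). Up to a common factor, its symmetric part is

$$a_{00}g^{\mu\nu}+\frac1s\left[a_{11}p_1^\mu p_1^\nu+a_{22}p_2^\mu p_2^\nu+a_{12}(p_1^\mu p_2^\nu+p_2^\mu p_1^\nu)\right].$$

The longitudinal polarization vector is proportional to $(1-v_2)p_1-(1-v_1)p_2$. It projects out

$$W=-a_{00}+\frac14\left[\frac{1-v_1}{1-v_2}a_{11}+\frac{1-v_2}{1-v_1}a_{22}-2a_{12}\right].$$

Put $\Pi=v_1v_2$ and $P=z+\Pi$. At tree level,

$$W^{(0)}=\Pi\left[2+\frac{(v_1-v_2)^2}P\right].$$

The sum over all three polarizations tends to $4$ as $v\to0$. Thus $f_0\simeq\Pi/2$, as is known from the Drell–Yan process [16].

The one-loop coefficients of [18] consist of two parts. The first is the tree coefficient times a soft and virtual factor, which for $v\to0$ is the same as the one in $R$. The second part is a remainder. Its projection is $(\alpha/\pi)W^{(1)}$, with

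$$\begin{aligned}W^{(1)}={}&\Big\{\Big[v_1(2-v_1)+\frac\Pi P\big((1-v_1)^2+(1-v_2)^2\big)\Big]F_1\\&\quad+\Pi\Big[\frac2{1-v_2}-\frac{v_1(2-v_2)}{2(1-v_2)^2}\Big]\ln\frac{v_1}z+(1\leftrightarrow2)\Big\}\\&+\Pi\Big[\frac2v+\frac{z(v^2-4\Pi)}{v^2P}\Big]\ln z+\Pi\Big[1-\frac{z(1+z)}{2P}+\frac{v^2-4\Pi}{vP}\Big],\end{aligned}\tag{5.3}$$

where

$$F_1={\rm Li}_2\Big(-\frac{v_1}z\Big)-{\rm Li}_2\Big(-\frac vz\Big)+\ln(1-v_2)\ln\frac{v_1}z\simeq v_2(1-\ln v_1).$$

For $v\to0$ the logarithms in the curly bracket cancel, and the bracket tends to $4\Pi$. The next term tends to $-2\Pi$, and the last is ${\cal O}(v\Pi)$. Hence

$$W^{(1)}\simeq2\Pi\simeq W^{(0)}. \tag{5.4}$$

The factor $\Pi$ cancels the collinear poles of the common prefactor. The region $v_i\sim m_e^2/s$ is therefore power suppressed, and the large-angle tensor of [18] is sufficient.

**Two photons.** Through next-to-soft order, the tree amplitude is the product of two eikonal factors and a sum of three terms [19]. These are a multiple of the Born current and one spin term for each photon.

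The change of the longitudinal polarization vector is linear in $k$, so it is additive as well. The longitudinal amplitude is therefore the eikonal one multiplied by $\tau(k_1)+\tau(k_2)$, where $\tau$ is the one-photon ratio.

Each $\tau(k_j)$ carries one unit of azimuthal phase, so the interference integrates to zero. What remains is the one-photon result convoluted with the eikonal spectrum of the other photon. Together with (5.4), this gives, through second order,

$$\langle f_0\rangle=a(1+2a){\cal N}. \tag{5.5}$$

A single spin term changes the spin projection by at most one unit. The tree amplitudes for $f_-$ are thus of relative order $v^2$. The one-loop amplitude for $f_-$ vanishes in the eikonal limit and is at most of relative order $v$. Consequently $\langle f_-\rangle={\cal O}(v^3R)$.

### 5.4 Resummation

Inserting (5.2) and (5.5) into (5.1) gives

$$\Phi_A-RB_A\simeq{\cal N}\Big[\frac\beta8B_A''+a\,k_A+a^2\,\Omega B_A\Big],\qquad k_A=\Omega B_A-\tfrac32B_A''. \tag{5.6}$$

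So far this is established through ${\cal O}(a^2)$. We now show that it holds to all orders at NNLL.

For photonic corrections, define ${\cal D}_e$ to all orders by ${\cal D}_e\otimes{\cal D}_e=R$ at fixed $s'$. By (2.3), formula (2.6) then holds with $aK_A$ replaced by a series $aK_A+a^2K_A^{(2)}+\dots$ whose coefficients are free of $L$.

At leading power, ${\cal D}_e\propto(1-x)^{\beta/2-1}$. The ratio $(1-x_1)/v$ then follows a symmetric beta distribution, which gives $\langle u^2\rangle=v^2R/[4(1+\beta)]$. The Born term of (2.6) thus produces exactly the first term of (5.6).

A kernel proportional to $v$ is converted by the convolution into ${\cal N}$. Comparison with (5.6) through second order fixes

$$K_A\simeq v\,k_A,\qquad K_A^{(2)}\simeq v\,\Omega B_A. \tag{5.7}$$

Higher kernels first enter at order $a^3(aL)^n$. This proves (5.6) at NNLL. Explicitly,

$$R_T(z,c)=R(z)\left\{\frac{3c+c^3}4-\frac{3v^2c(1-c^2)}{8(1+\beta)}\Big[c^2-\frac{1+a+3c^2}{L-1}\Big]+{\cal O}(v^3)\right\}, \tag{5.8}$$

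$$R_{FB}(z,c)=R(z)\,c^2\left\{1-\frac{v^2}{4(1+\beta)}\Big[4-3c^2-\frac{10-2a-9c^2}{L-1}\Big]+{\cal O}(v^3)\right\}. \tag{5.9}$$

The first term in each curly bracket is the Born-shape approximation. Expanding (5.6) in $a$ gives the photonic non-logarithmic terms of (4.1) and (4.6):

$$Z_A=v\left[\big(\tfrac23\pi^2-1\big)k_A+\Omega B_A\right]+{\cal O}(v^2),\qquad Z=\big(\tfrac23\pi^2-3\big)v+{\cal O}(v^2). \tag{5.10}$$

## 6 Comparisons

### 6.1 Known Limits and Internal Checks

**First order.** Set ${\cal L}=L$ in (3.3) and add, for each beam, the collinear mass term $-2z/v$ times the boosted Born distribution. The even and odd parts then reproduce eqs. (37) and (38) of the first paper in [3], up to normalization. The term $2p\lambda$ in (4.6) agrees with eq. (23) of [9].

**Leading logarithms.** The function $4X$ equals $H_{FB}^{(2),LL}$ in eq. (25) of [9]. The factor 4 arises because their expansion parameter is $\alpha/4\pi$.

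**Soft limit.** Expanding the exact kernels (3.5) and (3.6) gives

$$K_{FB}\simeq v(1-c^2)(1-9c^2),\qquad K_T\simeq\tfrac32vc(1-c^2)(1+3c^2).$$

Expanding (4.7) and (4.8) gives

$$X\simeq4v,\qquad Y\simeq v(4\ln v-1).$$

All four limits agree with (5.6), which was derived from boosts and spin without the integrals of sections 3 and 4.

**One-loop projection.** At $v_1=v_2$, (5.3) coincides with $v_1v_2\big(a_{++}^{(1,0)}+a_{+-}^{(1,0)}\big)$ in the circular basis of [20], as it must.

### 6.2 Conclusions

The angular dependence of initial-state radiation, previously available in analytic form only at first order and at LL, is now determined at NLL for any acceptance cut. Its leading soft-photon term is determined at NNLL. The results enter (1.3) directly and apply to any of the Born parametrizations of [1].

The new terms are small corrections. For small $v$, the ratio of the photonic $\tilde L$ and $\tilde L^2$ terms in (4.6) is $(4\ln v-1)/(4\tilde L)$. At the $Z$ peak, with $v=\Gamma_Z/M_Z$, this is about $-1/6$. We have not performed numerical convolutions.

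The term $Z_A$ remains unknown for hard photons and for pairs. Acollinearity cuts, final-state radiation, initial–final interference and Bhabha scattering are not treated here.

## A Angular Integrations

The required identities are

$$\frac{dw_\pm}{d\xi}=\pm v,\qquad \frac{d\xi_+}{d\xi}=\frac z{w_+^2},\qquad S_\pm^2=\frac{4z\xi\bar\xi}{w_\pm^2},\qquad\Sigma=\frac{4z\xi\bar\xi}{w_+w_-},$$

together with $w_++w_-=1+z$ and $w_+w_-=z+v^2\xi\bar\xi$.

In the even and odd parts of (3.3), we express $\xi$ through $w_+$ in the terms with $I_n^+$, and through $w_-$ in the terms with $I_n^-$. The logarithm is then integrated by parts. The first-order terms of (2.1) become

$$\frac{4z}{v^3}\left[F(1)+F(z)-F(w_+)-F(w_-)\right]\qquad(A=FB),$$

$$\sum_\pm B_T(\eta_\pm)\left[p({\cal L}+\ell_\pm)-v\right]+\frac{H(w_+)-H(w_-)}{v^4}\qquad(A=T),$$

where

$$F(w)=\frac{2z(1+z)}w-\frac{r(1-w)(w-z)}{w^2}\Big({\cal L}+\ln\frac{w^2}z-2\Big),$$

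$$H(w)=-2(r-z)(r-4z)w+8z(3r+z)\frac zw-2(1+z)(3r+5z)\frac{z^2}{w^2}+4(r+z)\frac{z^3}{w^3}.$$

Subtracting $(2p{\cal L}-2v)\bar B_A$ gives (3.5) and (3.6).

The photon channel involves only $w_+$. There the coefficient of ${\cal L}+\ell_+$ integrates to $gB_A(\eta_+)$. After integration by parts, the terms in $1/w_+$ cancel, and the remaining powers of $w_+$ give (3.7) and (3.8). Each result can be verified by differentiation with respect to $\xi$.

## B Integrals over the Momentum Fraction

Put

$$x_1=x=\sqrt z\,e^{-u},\qquad x_2=\frac zx,\qquad t=\frac{\cosh u}{\cosh y},\qquad t_0=\frac1{\cosh y}=\cos\varphi .$$

All $u$ integrals run over $[-y,y]$. We have

$$p(x_1)p(x_2)=(1+z)\frac{t^2+b^2}{1-t},$$

$$\int du\,\Big\{1,\ t,\ \frac1t,\ \frac1{t^2},\ \frac1{1+t}\Big\}=\Big\{2y,\ 2b,\ \frac{2\varphi}{t_0},\ \frac{2b}{t_0^2},\ \frac\lambda b\Big\}. \tag{B.1}$$

### B.1 The Function $\Xi$

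Since $B_{FB}=\partial_\eta\tanh\eta$ and $B_T=(1+\frac18\partial_\eta^2)\tanh\eta$, it suffices to evaluate (4.2) for $\tanh\eta$. The part of $\tanh(\eta+u)$ that is even in $u$ is $\sinh\eta\cosh\eta/(\sinh^2\eta+\cosh^2u)$. Hence

$$\Xi=\frac{(1+z)\,c\,t_0^2}{1-b^2c^2}\int du\,\frac{(1+t)(t^2+b^2)}{t^2+t_0^2\sinh^2\eta}.$$

Polynomial division and the substitutions $\tanh u$ and $\sinh u$ give (4.5). Differentiating at $\eta=0$ gives (4.7).

### B.2 The Function $Y$

Define

$$l(x)=\ln\frac{(1+z)^2x}{z(1+x)^2},$$

so that $l(z)=0$ and $l(1)=\lambda$. From (3.5),

$$\frac{K_{FB}(x_2,\pm\frac12\ln x_1)}{t_0^2}=p(x_2)\Big[\Big(1+\frac1{t^2}\Big)l(x_1)+\frac{2\ln t}{t^2}\Big]-\frac{(1+x_2)^2(1-x_2)(1-x_1)^2}{(1+z)^2t^2}.$$

We cut off the integral at $x_1=1-\varepsilon$. Because $l(z)=0$, the same cutoff may be imposed on $x_2$, and the integrand may be symmetrized. The symmetric part of $l$ is $\frac12\lambda+\ln[2/(1+t)]$.

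The singular terms combine with the subtraction in (4.3) into

$$[p]_+\otimes[p]_+=p\,(4\ln v-2\ln z+3)+(1+z)\ln z-2v .$$

Partial fractions in $t$ then give

$$\begin{aligned}\frac Y2={}&\lambda\,[p]_+\otimes[p]_++\frac\lambda2X-(1+z)\int du\,\frac{(t^2+t+b^2)(1-t)}{t^2}\\&+(1+z)\left[2(1+b^2)J_1-J_2-J_3+b^2(J_4+J_5)\right].\end{aligned}\tag{B.2}$$

By (B.1), the third term equals $2v-4\sqrt z\,\varphi-v^3/(2z)$. The remaining integrals are

$$\begin{aligned}J_1&=\int\frac{du}{1-t}\ln\frac{2t}{1+t}=-\frac{4\varphi^2+\lambda^2}{4b},\\ J_2&=\int du\,\ln\frac2{1+t}=G,\\ J_3&=\int du\,t\ln\frac2{1+t}=2b-2y+b\lambda,\\ J_4&=\int\frac{du}t\ln\frac{2t^2}{1+t}=\frac{6\Lambda-2\varphi\lambda}{t_0},\\ J_5&=\int\frac{du}{t^2}\ln\frac{2t^2}{1+t}=\frac{4b-2y-2t_0\varphi-b\lambda}{t_0^2}.\end{aligned}$$

The integrals $J_3$ and $J_5$ reduce to (B.1) by integration by parts, using $(dt/du)^2=t^2-t_0^2$.

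For $J_2$ and $J_4$ we differentiate with respect to $y$. The integrands vanish at the endpoints and $\partial t/\partial y=-bt$, so

$$\frac{dJ_2}{dy}=2by-\lambda,\qquad\frac{d(t_0J_4)}{dy}=t_0\lambda-4b\varphi .$$

The stated expressions solve these equations and vanish at $y=0$.

For $J_1$, the substitution $\tanh\frac\omega2=\tanh\frac u2/\tanh\frac y2$ gives

$$bJ_1=\int_{-\infty}^\infty d\omega\,\ln\frac{\cosh\omega+\cos\varphi}{\cosh\omega+\cosh(\lambda/2)}=-\varphi^2-\frac{\lambda^2}4 .$$

The last step uses $\int d\omega\,\sinh\mu/(\cosh\omega+\cosh\mu)=2\mu$. Inserting the $J_i$ into (B.2) gives (4.8).

### B.3 The Function $Y^\gamma$

From (3.7) and (4.4),

$$\frac{Y^\gamma}2=\int_z^1\frac{dx}x\,h(x)\Big[g(x_2)\,l(x)-\frac{5-6x_2+5x_2^2}2+\frac{2z(1+z)}{x(1+x)}-\frac{(1+z)^2\ln x_2}{(1+x)^2}\Big].$$

We integrate by parts with $l'(x)=(1-x)/[x(1+x)]$. The only non-elementary integral left is

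$$\int_z^1\frac{dx}x\,l(x)=G-\tfrac12\lambda\ln z .$$

The four terms give, in order,

$$\begin{aligned}&(1+z)(\lambda\ln z-2G)-\big(2+8z+\tfrac{20}3z^2\big)\lambda+\big(3+6z+\tfrac{16}3z^2\big)\ln z+\frac{v(13+55z+61z^2)}{9z},\\&-(5+3z)\ln z-\frac{v(11+14z+5z^2)}{3z},\\&5z(1+z)(\lambda-\ln z)+\frac{2v(1+z)(1-3z)}z,\\&(1+z)^2\Big[3G+\tfrac32(\lambda-\ln z)\ln z+\tfrac52\lambda+2\ln z+\frac{2v}z\Big].\end{aligned}$$

Twice their sum is (4.9).

## References

[1] D. Bardin et al., *ZFITTER: An analytical program for fermion pair production in $e^+e^-$ annihilation*, CERN-TH.6443/92.

[2] D. Bardin et al., Comput. Phys. Commun. 133 (2001) 229; A. Arbuzov et al., Comput. Phys. Commun. 174 (2006) 728.

[3] D. Bardin et al., Nucl. Phys. B351 (1991) 1, hep-ph/9801208; Phys. Lett. B255 (1991) 290.

[4] F. Berends, W. van Neerven, G. Burgers, Nucl. Phys. B297 (1988) 429; erratum B304 (1988) 921.

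[5] J. Blümlein, A. De Freitas, C. Raab, K. Schönwald, Nucl. Phys. B956 (2020) 115055.

[6] J. Ablinger, J. Blümlein, A. De Freitas, K. Schönwald, Nucl. Phys. B955 (2020) 115045; A. Arbuzov, U. Voznaya, arXiv:2606.11742, and references therein.

[7] G. Montagna et al., Nucl. Phys. B401 (1993) 3.

[8] W. Beenakker, F. Berends, W. van Neerven, in *Radiative Corrections for $e^+e^-$ Collisions*, ed. J. Kühn (Springer, 1989), p. 3.

[9] J. Blümlein, A. De Freitas, K. Schönwald, Phys. Lett. B816 (2021) 136250, arXiv:2102.12237.

[10] S. Jadach, B. Ward, Z. Wąs, Comput. Phys. Commun. 130 (2000) 260; P. Banerjee, T. Engel, A. Signer, Y. Ulrich, SciPost Phys. 9 (2020) 027.

[11] V. Bertone et al., JHEP 03 (2020) 135; JHEP 10 (2022) 089.

[12] M. Stahlhofen, arXiv:2508.16964; M. Schnubel, R. Szafron, arXiv:2509.09618; S. Frixione, K. Schönwald, arXiv:2608.21181.

[13] E. Kuraev, V. Fadin, Sov. J. Nucl. Phys. 41 (1985) 466; J. Blümlein, A. De Freitas, W. van Neerven, Nucl. Phys. B855 (2012) 508; S. Frixione, JHEP 11 (2019) 158.

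[14] G. Altarelli, R. K. Ellis, G. Martinelli, Nucl. Phys. B157 (1979) 461.

[15] F. Berends, R. Kleiss, P. De Causmaecker, R. Gastmans, T. T. Wu, Phys. Lett. B103 (1981) 124.

[16] J. Collins, D. Soper, Phys. Rev. D16 (1977) 2219; J. Collins, Phys. Rev. Lett. 42 (1979) 291.

[17] D. Yennie, S. Frautschi, H. Suura, Ann. Phys. 13 (1961) 379.

[18] G. Rodrigo, A. Gehrmann-De Ridder, M. Guilleaume, J. Kühn, Eur. Phys. J. C22 (2001) 81, hep-ph/0106132.

[19] E. Laenen, L. Magnea, G. Stavenga, C. White, arXiv:1010.1860; T. Engel, arXiv:2311.17612.

[20] J. Kühn, G. Rodrigo, hep-ph/0204283.
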